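\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand\sbl[1]{\langle#1\rangle}
\newcommand\normal{\trianglelefteq}
\newcommand\iv{^{-1}}

\title{The Identities of Finite Moufang Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite Moufang loop has a finite basis for its identities.
The variety it generates has finitely many subvarieties, and each
of these is finitely based. This extends the Oates--Powell Theorem
from groups to Moufang loops. The Frattini subloop of a finite
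Moufang loop is normal and nilpotent, as conjectured by Grishkov.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\begin{definition}
A loop is \emph{Moufang} iff it satisfies $xy\cdot zx = (x\cdot yz)x$.
A variety of loops is \emph{finitely based} iff it can be defined by
finitely many identities. A loop $L$ is \emph{finitely based} iff the
variety $\var(L)$ which it generates is finitely based.
\end{definition}

\begin{lemma}
\label{lem:Birkhoff}
Let $\WW$ be a locally finite variety of loops, and let $\WW^{(n)}$ be
the class of loops all of whose $n$-generated subloops lie in $\WW$.
Then $\WW^{(n)}$ is a finitely based variety.
\end{lemma}

This goes back to Birkhoff \cite{Bir}, as does the fact that $\var(L)$
is locally finite when $L$ is finite. Thus, to show that a finite loop
$L$ is finitely based, it is enough to find an $n$ with
$\var(L)^{(n)} = \var(L)$.

Oates and Powell \cite{OP} proved in 1964 that every finite group is
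finitely based. Their method was later adapted to several classes of
finite rings, including the alternative rings (L'vov \cite{Lv}); see
Drensky \cite{Dr} for a recent survey. The theorem fails for finite
loops in general, by an example of Vaughan-Lee \cite{VLA}. Among
Moufang loops, it was extended to the commutative ones by Evans
\cite{Ev}. It also holds for the nilpotent ones, by Vaughan-Lee's
theorem \cite{VLB} on direct products of nilpotent loops of prime power
order. As far as we know, the case of an arbitrary finite Moufang loop
has remained open. We settle it in Theorem \ref{thm:main}.

The proof for groups depends on the Frattini subgroup, and here one
meets a second problem. The \emph{Frattini subloop} $\Phi(Q)$ of a
finite loop $Q$ is the intersection of its maximal subloops. Inner
mappings need not be automorphisms, so it is not clear that $\Phi(Q)$
is even normal. Grishkov conjectured that $\Phi(Q)$ is normal and
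nilpotent whenever $Q$ is a finite Moufang loop (see \cite{List}). For
earlier work, see Bruck \cite{Br}, Chapter VI, on nilpotent loops, and
Sandu \cite{Sa} on commutative Moufang loops. We prove the conjecture
in Theorem \ref{thm:Frattini}.

Our plan resembles the one by which Kinyon and Kunen \cite{KK} obtained the
Sylow and Hall theorems for extra loops. They match subloops with
those subgroups of an associated group which contain a fixed subgroup,
argue in the group, and arrange for the conjugating elements to act as
automorphisms of the loop. The groups they use depend on the associators
being nuclear. For a general Moufang loop we use instead the group with
triality of Glauberman \cite{Gl} and Doro \cite{Do}, as Grishkov and
Zavarnitsine \cite{GZB} did for the existence of Sylow subloops. The
fixed subgroup is now a copy $S$ of $S_3$, and the automorphisms come
from the centralizer of $S$.

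One cannot simply quote the Oates--Powell Theorem for this group. The
elements of $S$ enter the loop operation as constants, and a finite
group with a constant need not be finitely based (Bryant \cite{Bry}).
Also, a single element of the group may involve arbitrarily many
elements of the loop, so identities of the loop in few variables
control only short words in the group.

The correspondence between loops and groups is set up in
\S\ref{sec:basics}. In \S\ref{sec:comp} we find complements which
contain $S$, and in \S\ref{sec:Frattini} we apply them to $\Phi(Q)$.
In \S\ref{sec:chief} we bound chief factors using short words only.
These results are combined in \S\ref{sec:bases}.

\section{Basic Facts}
\label{sec:basics}

Groups act on the right, $x^y = y\iv xy$, and $[x,y] = x\iv x^y$.
We use groups with triality in the form given by Hall \cite{Ha}.

\begin{definition}
\label{def:triality}
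A \emph{group with triality} is a group $X$, together with a conjugacy
class $D$ of involutions which generates $X$ and a homomorphism $\pi$
from $X$ onto $S_3$, such that $de$ has order $3$ whenever $d,e\in D$
and $d\pi \ne e\pi$. The elements of $D$ are \emph{lines}, and $d,e$ are
\emph{parallel} iff $d\pi = e\pi$. We always let $G = \ker \pi$, fix
nonparallel lines $\sigma,\tau$, and set
\[
S = \sbl{\sigma,\tau} \cong S_3, \qquad \rho = \sigma\tau, \qquad
\tau' = \sigma\tau\sigma .
\]
$Q(X)$ denotes the set of lines parallel to $\sigma$, with the product
\[
d \circ e = (d^{\tau})^{e^{\tau'}} .
\]
\end{definition}

\begin{lemma}
\label{lem:corr}
Let $X$ be a group with triality, and let $Q = Q(X)$.
\begin{itemize}
\item[1.] $Q$ is a Moufang loop with identity element $\sigma$. The
inverse of $d$ in $Q$ is $d^\sigma$.
\item[2.] Up to isomorphism, $X(Q) := X/Z(X)$ depends only on $Q$. It is
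a group with triality with loop $Q$, and it has trivial center, so it
acts faithfully on its lines. Every Moufang loop arises in this way.
\item[3.] If $S \le Y \le X$, then $Y\cap Q$ is a subloop of $Q$.
Conversely, if $A$ is a subloop and $D_A$ is the set of $S$-conjugates
of elements of $A$, then $X_A := \sbl{D_A}$ is a group with triality
with set of lines $D_A$ and loop $A$.
\item[4.] If $K \normal X$ and $K \le G$, then $X/K$ is a group with
triality, and $Q \to Q(X/K)$ is a surjective homomorphism with kernel
$Q_K := D \cap \sigma K$. Every normal subloop of $Q$ is of the form $Q_K$.
\end{itemize}
\end{lemma}

This is the correspondence of \cite{Gl, Do}; see \cite{HN, Ha, GZA} for
full accounts. In geometric terms, $D$ is the set of lines of the
$3$-net of $Q$, and $X(Q)$ is generated by the reflections in these
lines. It is clear from the definition of $\circ$ that $C_X(S)$ acts
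on $Q$ by automorphisms.

For a subloop $A$, let $Y_A$ be the stabilizer in $X$ of the set $D_A$.

\begin{lemma}
\label{lem:normal}
Let $K \normal X$ with $K \le G$, and let $A$ be a subloop of $Q = Q(X)$.
\begin{itemize}
\item[1.] $D \cap dK = d^K$ for every line $d$.
\item[2.] $[K,X]$ depends only on $Q_K$, and increases with $Q_K$. It is
trivial iff $Q_K$ is trivial.
\item[3.] $Q_{[K,X]} = Q_K$, and hence $[K,X,X] = [K,X]$.
\item[4.] $D \cap Y_A = D_A$, and $K \le Y_A$ iff $Q_K \le A$.
\end{itemize}
\end{lemma}

\begin{proof}
If $e \in D\cap dK$ and $f$ is a line not parallel to $d$, then
$fdef \in K$ conjugates $d$ to $e$. This gives (1). It follows that
$[K,X]$ is generated by the products $de$ of lines with $dK = eK$. This
relation on lines is congruence modulo $Q_K$, carried by $S$ to the other
two parallel classes, which gives (2) and (3). For (4), let
$d \in D\cap Y_A$, and take $e\in D_A$ not parallel to $d$. Then
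$e^d \in D_A$, so $d = e^{(e^d)} \in D_A$. Finally, by (1), $K$ stabilizes
$D_A$ iff $A$ is a union of cosets of $Q_K$.
\end{proof}

\begin{definition}
Let $X$ be finite. For a maximal subloop $A$ of $Q(X)$, let $C_A$ be the
largest normal subgroup of $X$ contained in $Y_A \cap G$. Let
$\Psi = \Psi(X)$ be the intersection of $G$ with all the $C_A$.
\end{definition}

\begin{lemma}
\label{lem:maximal}
Let $X$ be finite, and let $A$ be a maximal subloop of $Q(X)$.
\begin{itemize}
\item[1.] $Y_A$ is a maximal subgroup of $X$, and $Z(X/C_A) = 1$.
\item[2.] If $K/C_A$ is a minimal normal subgroup of $X/C_A$ with $K\le G$,
then $X = Y_A K$ and $Y_A \cap C_G(K/C_A) = C_A$.
\item[3.] If $S \le Y \le X$ and $Y\Psi = X$, then $Y = X$.
\end{itemize}
\end{lemma}

\begin{proof}
A subgroup properly containing $Y_A$ contains a line outside $D_A$. It
then contains $Q(X)$, and hence all of $D$. If $Z/C_A = Z(X/C_A)$, then
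$Z \le G$ and $Z$ has the same orbits on $D$ as $C_A$, so $Z = C_A$. In
(2), $X = Y_AK$ by (1). The group $Y_A \cap C_G(K/C_A)$ is normalized by
both factors, so it equals $C_A$. In (3), suppose $Y \ne X$. Then
$Y\cap Q(X)$ lies in some maximal subloop $B$, and
$D = \sigma^{Y\Psi} \subseteq D_B$, a contradiction.
\end{proof}

The next lemma is our only use of the classification of finite simple
groups.

\begin{lemma}
\label{lem:blocks}
Let $X$ be finite, and let $K$ be a nonabelian minimal normal subgroup of
$X$. Call the product of an $S$-orbit of simple factors of $K$ a
\emph{block}. Each block $B$ is of one of the following types:
\begin{itemize}
\item[a.] $B$ is simple, and is centralized by $S$.
\item[b.] $B = T\times T\times T$ with $T$ simple, and $S$ acts by
permuting the coordinates.
\item[c.] $B = P\Omega_8^+(q)$, and $S$ acts as the group of graph
automorphisms.
\end{itemize}
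Furthermore, $S$ normalizes a nontrivial Sylow subgroup of $K$. In types
(b) and (c), no $S$-invariant subgroup lies strictly between $C_B(S)$
and $B$, and the centralizer of $C_B(S)$ in $\Aut(B)$ is $S$.
\end{lemma}

The list is due to Doro \cite{Do} and Liebeck \cite{Li}; see \cite{GZB},
Lemma 4. For the Sylow subgroup, take the prime dividing $q$ if some
block has type (c), and any prime dividing $|K|$ otherwise (see
\cite{GZB}, \S3). In type (b), $C_B(S)$ is the diagonal and the last
two statements are elementary. In type (c), $C_B(S) = G_2(q)$. By
Kleidman \cite{Kl} (or see \cite{BHR}, Table 8.50), $G_2(q)\times S$ is
maximal in $B\rtimes S$, and the normalizer of $G_2(q)$ in $\Aut(B)$ is
the direct product of $S$ with the extension of $G_2(q)$ by its field
automorphisms.

\section{Complements}
\label{sec:comp}

A complement in $X$ yields a subloop only if it contains $S$. For a
normal $p$-subgroup with $p > 3$, this can be arranged by coprime action.
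For $p = 2$ and $p = 3$ we need to use triality.

\begin{definition}
A module for a group with triality is a \emph{triality module} iff it
is annihilated by $(d-1)(1 + de + ed)$ for all nonparallel lines $d,e$.
\end{definition}

An elementary abelian $K\normal X$ with $K \le G$ is a triality module,
as one sees by expanding $(d^k e)^3 = 1$ for $k \in K$. The two factors
in the definition commute, so the dual of a triality module is again
a triality module.

For $f \in Q(X)$, let $u = \sigma f$, and let $U_f$ be the group generated
by the $S$-conjugates of $u$. Then $u^\sigma = u\iv$, and
$u, u^\rho, u^{\rho^2}$ commute and have product $1$ (\cite{GZB}, \S3).
In particular, $U_f$ is abelian.

\begin{lemma}
\label{lem:free}
Let $X$ be finite, and let $V$ be a finite triality module of
characteristic $p$. Suppose that $p \nmid |U_f|$, and set $W = [V,U_f]$.
Then $C_W(\rho) = C_W(S)$, and this space has dimension $\frac13 \dim W$.
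\end{lemma}

\begin{proof}
Since $S$ centralizes $W(1+\rho+\rho^2)$, it is enough to show that $W$
is a free $\sbl{\rho}$-module. After extending scalars, $W$ is a direct
sum of weight spaces $W_\chi$ for nontrivial characters $\chi$ of $U_f$.
We show that $\rho$ fixes none of these $\chi$.

If $\rho$ fixes $\chi$, then $\chi(u)$ is a primitive cube root of $1$. So
$p \ne 3$, and $\chi^\tau = \chi\iv \ne \chi$. Let $w \in W_\chi$ be an
eigenvector of $\rho$. Then $w$ is fixed by $u^i\rho$ for some $i$. Now
$u^i \rho = d\tau$, where $d = u^i\sigma$ is a line parallel to $\sigma$.
Hence $3w = w(1 + d\tau + \tau d)$ is fixed by $\tau$, which contradicts
$\chi^\tau \ne \chi$.
\end{proof}

\begin{theorem}
\label{thm:complement}
Let $X$ be a finite group with triality, and let $K\normal X$ be an
elementary abelian $p$-subgroup of $G$. Suppose that $P \le G$ is a
$p'$-group such that
\[
KP \normal X, \qquad KP = [KP,X]K, \qquad C_K(P) = 1 .
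\]
Then $K$ has a complement in $X$ which contains $S$.
\end{theorem}

\begin{proof}
By the Schur--Zassenhaus Theorem and the Frattini argument, $Y = N_X(P)$
is a complement to $K$. Also $P = [P,Y]$. We write $K$ additively when
we treat it as a module.

We first show that $Y$ contains a line. Write $\sigma = \sigma_0 v$, with
$\sigma_0 \in Y$ and $v \in K$. Then $\sigma_0^2 = 1$ and $v^{\sigma_0} = -v$.
It is enough to show that $v \in [K,\sigma_0]$, for then $\sigma_0$ is
conjugate to $\sigma$. This is clear if $p$ is odd, so let $p = 2$. If
$c \in C_P(\sigma_0)$, then $\sigma^c = \sigma_0 v^c$ is a line in $\sigma K$,
so $v^c \equiv v$ modulo $[K,\sigma_0]$ by Lemma \ref{lem:normal}(1). The
other elements of $P$ fall into pairs $\{r, r^{\sigma_0}\}$, and
$v^r + v^{\sigma_0 r\sigma_0} = v^r + (v^r)^{\sigma_0} \in [K,\sigma_0]$.
Since $C_K(P)$ is trivial and $|P|$ is odd,
\[
0 \;=\; \sum_{r\in P} v^r \;\equiv\; |C_P(\sigma_0)|\, v \;=\; v
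\pmod{[K,\sigma_0]} .
\]
(This is the usual computation with the Brauer homomorphism.)

Thus $Y \cong X/K$ is a group with triality with set of lines $D\cap Y$.
Let $\sigma_0,\tau_0$ be the lines of $Y$ in $\sigma K$ and $\tau K$. By
Lemma \ref{lem:normal}(1), $\sigma = \sigma_0^{k_1}$ and
$\tau = \tau_0^{k_2}$ for some $k_1,k_2 \in K$. We claim that
\[
K = C_K(\sigma_0) + C_K(\tau_0) . \eqno{(*)}
\]
Given this, the cosets $k_1 + C_K(\sigma_0)$ and $k_2 + C_K(\tau_0)$ have
a common element $k$, and then $S \le Y^k$, as required.

To prove $(*)$, we work in $Y$ and drop the subscripts. Let $V$ be the
dual of $K$. It is a triality module with $C_V(P) = 0$, and $(*)$ says
that $[V,\sigma]\cap[V,\tau] = 0$. This intersection is contained in
\[
V^- := \{ w\in V : w\sigma = w\tau = -w\} \le C_V(\rho) .
\]
Each $w$ in the intersection satisfies $3w = w(1+\rho+\rho^2) = 0$, so
we are done unless $p = 3$.

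Let $p = 3$, and suppose that $V^- \ne 0$. For $r \in P$ and $f = \sigma^r$
we have $U_f \le P$, so $V = C_V(U_f)\oplus [V,U_f]$ as an $S$-module. By
Lemma \ref{lem:free}, $V^-$ projects to $0$ in the second summand. Hence
$[P,\sigma]$ centralizes $V^-$, and by symmetry so does $[P,\tau]$. It
follows that $V^-$ is $P$-invariant. Let $W$ be an irreducible
$P$-submodule of $V^-$, and let $J = C_P(W)$. Then $J$ is $S$-invariant
and contains $[P,\sigma]$ and $[P,\tau]$.

Let $d$ be any line of $Y$ not parallel to $\tau$. For $w\in W$ we have
$w = w(\tau - 1)$, so $w(1 + \tau d + d\tau) = 0$; that is,
$w = wd - wd\tau$. Thus $W \le Wd + Wd\tau$, and $W$ is isomorphic to one
of the irreducible $P$-modules $Wd$ and $Wd\tau$. So $J = J^d$ or
$J = J^{d\tau}$, and in both cases $d$ normalizes $J$. Since $d$ is
conjugate to $\tau$ in $\sbl{d,\tau}$, we get $[P,d]\le J$. The same
argument applies to the lines not parallel to $\sigma$. Hence
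$P = [P,Y] \le J$, which contradicts $C_V(P) = 0$.
\end{proof}

\section{The Frattini Subloop}
\label{sec:Frattini}

We begin with an analogue of a theorem of Gasch\"utz \cite{Ga}.

\begin{theorem}
\label{thm:Gaschutz}
Let $X$ be a finite group with triality, and let $R \normal X$ with
$R \le G$ and $R = [R,X]$. If $R\Psi/\Psi$ is nilpotent, then so is $R$.
In particular, $[\Psi,X]$ is nilpotent.
\end{theorem}

\begin{proof}
We induct on $|X|$, and may assume that $\Psi \ne 1$. Let $K\le \Psi$ be a
minimal normal subgroup of $X$. Every maximal subloop contains $Q_K$, so
$\Psi(X/K) = \Psi/K$, and $RK/K$ is nilpotent by induction.

If $K$ is nonabelian, let $P$ be a nontrivial Sylow subgroup of $K$
normalized by $S$ (Lemma \ref{lem:blocks}). Then $S \le N_X(P) \ne X$ and
$N_X(P)K = X$, contrary to Lemma \ref{lem:maximal}(3).

So $K$ is an elementary abelian $p$-group. Choose a $p'$-group $P$ so that
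$KP/K$ is the Hall $p'$-subgroup of $RK/K$. Then $KP \normal X$. Also
$KP = [KP,X]K$, since $R = [R,X]$ and $RK/K$ is the direct product of its
Sylow subgroups. The group $C_K(P)$ is normal in $X$, and it is nontrivial
by Theorem \ref{thm:complement} and Lemma \ref{lem:maximal}(3). Hence $P$
centralizes $K$, and $RK$ is nilpotent. The last statement follows by
Lemma \ref{lem:normal}(3).
\end{proof}

\begin{theorem}
\label{thm:Frattini}
The Frattini subloop of a finite Moufang loop $Q$ is normal and centrally
nilpotent. In fact, if $Q = Q(X)$ with $X$ finite, then $\Phi(Q) = Q_\Psi$.
\end{theorem}

\begin{proof}
Write $\Phi = \Phi(Q)$. By Lemma \ref{lem:normal}(4), $Q_\Psi \le \Phi$. For
the reverse inclusion we induct on $|X|$, and show that $\Phi \le Q_{C_A}$
for each maximal subloop $A$. A surjective homomorphism maps $\Phi$ into
the Frattini subloop of the image. Since $\Psi(X/C_A) = 1$, we are done by
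induction if $C_A \ne 1$.

So assume that $C_A = 1$; we must show that $\Phi = \{\sigma\}$. Let
$Y = Y_A$, let $K \le G$ be a minimal normal subgroup of $X$, and let
$C = C_K(S)$. Then $\Phi \subseteq Y$, and $C$ stabilizes $\Phi$ because it
acts on $Q$ by automorphisms. By Lemma \ref{lem:maximal}(2), $X = YK$ and
$Y\cap G$ acts faithfully on $K$. It is therefore enough to show that
$\sigma f$ centralizes $K$ for each $f\in \Phi$.

\emph{For $K$ abelian:} Say $K$ is a $p$-group. Here $Y \cap K = 1$, so
$Y \cong X/K$ is a group with triality with loop $A$. The map
$Q \to Q(X/K)$ is an isomorphism on $A$, so $\Phi \le \Phi(A)$. By induction
and Lemma \ref{lem:normal}(3), $U_f \le [\Psi(Y),Y]$. This normal subgroup
of $Y$ is nilpotent by Theorem \ref{thm:Gaschutz}. It acts faithfully on
the irreducible $Y$-module $K$, so it is a $p'$-group. For $c\in C$, both
$f$ and $f^c$ lie in $Y$, so $[f,c] \in Y\cap K = 1$. Thus $U_f$
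centralizes $C$, and $S$ has no nontrivial fixed point in $[K,U_f]$. By
Lemma \ref{lem:free}, $[K,U_f] = 1$.

\emph{For $K$ nonabelian:} $Y$ is transitive on the simple factors of $K$,
so it contains none of them. Let $E \le Y \cap K$ be generated by the $U_f$
with $f \in \Phi\cap Q_K$. Then $E$ is normalized by $S$ and by $C$.
Suppose that $E \ne 1$. Then, for some $f \in \Phi\cap Q_K$ and some block
$B$, the projection $u$ of $\sigma f$ to $B$ is nontrivial. Since
$u^\sigma = u\iv$ and $u u^\rho u^{\rho^2} = 1$, we have $u \notin C_B(S)$.
By Lemma \ref{lem:blocks}, the projection $E_B$ of $E$ to $B$ satisfies
$E_B C_B(S) = B$. So $E_B$ is normal in $B$ and $S$-invariant, whence
$E_B = B$. But then $E \ge [E,C_B(S)] = [B, C_B(S)] = B$, which is
impossible. Hence $\Phi \cap Q_K = \{\sigma\}$.

Now let $f \in \Phi$. For $c \in C$, the elements $f$ and $f^c$ of $\Phi$
are congruent modulo $Q_K$, so they are equal. Thus $f$ centralizes $C$,
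and hence normalizes each block $B$. If $B$ has type (a), then both $f$
and $\sigma$ centralize $B$. Otherwise $f$ acts on $B$ as an element of $S$.
Apply Lemma \ref{lem:blocks} with $\sbl{f,\tau}$ in place of $S$. Since
$\tau$ acts nontrivially on $B$, we see that $\sbl{f,\tau}$ acts faithfully
on $B$. The same holds for $\sbl{f,\tau'}$. So $f$ acts as an involution of
$S$ other than $\tau$ and $\tau'$, that is, as $\sigma$. Thus $\sigma f$
centralizes $K$.

This proves that $\Phi = Q_\Psi$, which is normal. The group $X_\Phi \cap G$
is generated by the $U_f$ with $f \in \Phi$, so it lies in the nilpotent
group $[\Psi,X]$. Factoring $X_\Phi$ by each Hall $p'$-subgroup of
$X_\Phi\cap G$ in turn, we embed $\Phi$ in a direct product of Moufang loops
of prime power order. These are centrally nilpotent by Glauberman and
Wright \cite{Gl, GW}.
\end{proof}

\section{Chief Factors}
\label{sec:chief}

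This section concerns groups only. Fix a finite group $X_0$ of order $m$,
and let $\XX$ be the variety of groups which it generates. A number is
\emph{bounded} iff it has an upper bound depending only on $m$.

\begin{lemma}
\label{lem:variety}
Let $Y \in \XX$ be finitely generated.
\begin{itemize}
\item[1.] There is a subgroup $F$ of a finite power of $X_0$, and a
homomorphism from $F$ onto $Y$, under which nilpotent normal subgroups
have nilpotent preimages.
\item[2.] If $E$ is a chief factor of $Y$, then $|E| \le m$ and
$|Y : C_Y(E)| \le m$.
\item[3.] $Y$ has exponent dividing $m$. If $Y$ is nilpotent, then its
class is at most $m$.
\end{itemize}
\end{lemma}

These facts are standard; see \cite{Ne}, Chapter 5. For (1), choose $F$ of
least order, so that the kernel lies in the Frattini subgroup of $F$. Then
(2) and (3) follow by projecting $F$ to the coordinates.

\begin{definition}
Let $\Gamma$ be a group generated by a conjugacy class $D$ of involutions.
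Then $\Gamma$ is \emph{$k$-locally in} $\XX$ iff any $k$ elements of $D$
generate a group in $\XX$.
\end{definition}

The first proposition allows $\Gamma$ to be infinite. Its proof combines
the pigeonhole argument behind the chief centralizer laws of \cite{OP, KN}
with a bound on the length of conjugating words, in the manner of Baker
\cite{Ba}.

\begin{proposition}
\label{prop:nonabelian}
There is a bounded $k$ with the following property. If $\Gamma$ is
$k$-locally in $\XX$ and has a nonabelian minimal normal subgroup $K$ with
$C_\Gamma(K) = 1$, then $|D| \le m$.
\end{proposition}

\begin{proof}
List the sections of $X_0$, up to isomorphism, as $1 = Z_1, Z_2, \ldots$ in
order of nondecreasing size. Let $\XX_i$ be the variety generated by
$Z_1,\ldots,Z_i$. We prove the statement for each $\XX_i$ by induction, the
case $i = 1$ being vacuous. Let $r$ be the value of $k$ obtained for
$\XX_{i-1}$. It will be clear that all the subgroups $Y$ used below are
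generated by a bounded number of elements of $D$, and we take $k$ to be
this number. Note that every nontrivial normal subgroup of $\Gamma$
contains $K$.

For finite $Y\in \XX_i$, let $Y^*$ be the least normal subgroup with
$Y/Y^* \in \XX_{i-1}$. This is a verbal subgroup, so it increases with $Y$.
Now $Y$ is an image of a subdirect product of finitely many groups $Z_j$
with $j \le i$, and $Z_j^* = 1$ for $j < i$. Hence $Y^*$ is an image of a
subdirect power of $Z_i^*$. All proper quotients of $Z_i$ lie in
$\XX_{i-1}$, so $Z_i^*$ is trivial or is a minimal normal subgroup of $Z_i$.

By induction, we may assume that there is a nontrivial $a_0 \in Y_0^*$,
where $Y_0$ is generated by $r$ elements of $D$. If $Z_i^*$ is abelian, then
so is every $Y^*$. Then any two conjugates of $a_0$ commute, and $K$ is
abelian, a contradiction. So $Z_i^*$ is nonabelian. It follows that every
$Y^*$ is a direct product of nonabelian minimal normal subgroups $E_j$
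of $Y$.

\emph{Claim.} Let $1 \ne a \in Y^*$, where $Y$ is generated by a bounded
number $s$ of elements of $D$. Let $b = de$, with $d \ne e$ in $D$. Then
$[a^g,b]\ne 1$ for some product $g$ of at most $m$ elements of $D$.

Suppose not. Given $d_0,\ldots,d_m \in D$, let
$Y_1 = \sbl{Y,d,e,d_0,\ldots,d_m}$, and write $Y_1^* = \prod_j E_j$. For
$y \in Y_1$, the component of $[a^y,b]$ in $E_j$ depends only on the coset
of $y$ modulo $C_{Y_1}(E_j)$. There are at most $m$ cosets, so each of them
contains a product of at most $m$ generators of $Y_1$. Hence $[a^y,b] = 1$
for all $y\in Y_1$. This shows that the Claim also fails for
$a^{d_0} \in (Y^{d_0})^*$, with the same $s$ and $b$. Repeating the argument,
we find that $b$ commutes with every conjugate of $a$ in $\Gamma$. Then $b$
centralizes $K$, a contradiction.

Now suppose that $D$ has $m+1$ distinct elements, and list the products of
two different ones as $b_1,\ldots,b_t$. By the Claim, we can define
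nontrivial elements $a_l = [a_{l-1}^{g_l}, b_l]$ for $1 \le l \le t$. Let $Y$
be generated by $Y_0$ and all the elements of $D$ used here. Then $a_t$
lies in $Y^* = \prod_j E_j$, and in the normal closure in $Y$ of every
$b_l$. For each $j$, two of the $m+1$ elements agree modulo $C_Y(E_j)$. So
some $b_l$ centralizes $E_j$, and hence so does $a_t$. Thus
$a_t \in Z(Y^*) = 1$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:abelian}
There is a bounded $k$ with the following property. Let $\Gamma$ be finite
and $k$-locally in $\XX$, let $K$ be an abelian minimal normal subgroup of
$\Gamma$, and let $H = \Gamma/C_\Gamma(K)$. If $H/Z(H)\in\XX$, then $|H|$ is
bounded.
\end{proposition}

\begin{proof}
Let $Y$ be generated by $k-1$ elements of $D$, and let $W_1/W_2$ be a
composition factor of the $Y$-module $K$ on which $Y$ acts nontrivially.
Choose $w \in W_1$ and a generator $d$ of $Y$ with $[w,d]\notin W_2$. Then
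$\sbl{Y,d^w}$ lies in $\XX$, contains $[w,d]$, and acts on $K$ as $Y$ does.
So $W_1/W_2$ is isomorphic to one of its chief factors, and $Y$ induces on
$W_1/W_2$ a group of order at most $m$.

Say $K$ is a $p$-group. Let $V$ be an irreducible constituent of $K$ over
the algebraic closure of $\mathbb{F}_p$. Then $H$ is faithful on $V$, and
$O_p(H) = 1$. We now write $D$ for the image of $D$ in $H$, and call an
element of $H$ \emph{short} iff it is a product of a bounded number of
elements of $D$. The bounds below are boundedly many and do not depend on
$k$, so we may choose $k$ to ensure the following wherever it is used:

\smallskip
$(\dagger)$ A bounded number of short elements generate a group in $\XX$,
which induces a group of order at most $m$ on each of its composition
factors in $V$. In particular, these factors have dimension at most $m$.
\smallskip

Call a subgroup \emph{short} iff it is generated by short elements. If
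$E\normal H$, then $[E,H]$ is generated by the elements $d^x d$ with
$d \in D$ and $x \in E$, so it is short. By Schreier's Lemma, a subgroup of
bounded index in a short subgroup is short.

\emph{Step 1. The layer $E(H)$ has order at most $m$.} The product $E_i$ of
an $H$-orbit of components is perfect, and $|E_i/Z(E_i)| \le m$ by Lemma
\ref{lem:variety}(2). So $|E_i|$ is bounded, by Schur's Theorem. If
$|E(H)| > m$, then some product $E$ of the $E_i$ has bounded order greater
than $m$. Since $E = [E,H]$, a bounded number of short elements generate a
group $Y$ with $E \le Y$ and $Y C_H(E) = H$. Let $W$ be a composition factor
of $V$ under $Y$. Then $C_E(W) \normal H$, so $C_E(W) = 1$ by Clifford's
Theorem. This contradicts $(\dagger)$.

\emph{Step 2. A short abelian normal subgroup $A$ has bounded order.} $V$ is
a direct sum of weight spaces for $A$, and $H$ permutes these transitively.
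Suppose that there are more than $m$ weights. Since $D$ generates $H$, we
can find $m$ elements of $D$, and $m+1$ weights lying in one orbit of the
group they generate. For each two of these weights, adjoin a short element
of $A$ on which they differ, and call the resulting group $Y$. The $m+1$
weights restrict to distinct $Y$-conjugate characters of $Y\cap A$. So $Y$
has a composition factor of dimension greater than $m$, contrary to
$(\dagger)$. Thus there are at most $m$ weights. Since $A$ has exponent
dividing $m$, we get $|A| \le m^m$.

\emph{Step 3. If $C \normal H$ is short, $C' \le Z(C)$, and $|C'|$ is bounded,
then $|C|$ is bounded.} Let $\lambda$ be a weight of $C'$ on $V$, with weight
space $V_\lambda$. Send each $x\in C$ to the character
$y \mapsto \lambda([x,y])$ of $C$. This is a homomorphism; let $Z_\lambda$ be
its kernel. Suppose that $|C : Z_\lambda| > m$. Then at most $m$ short
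elements of $C$ suffice to generate a group of more than $m$ characters,
and this group has bounded order. For each nontrivial character in it,
adjoin a short element of $C$ outside its kernel. The resulting subgroup
induces a group of order greater than $m$ on each of its composition
factors in $V_\lambda$, since $[x,y]$ acts there as the scalar
$\lambda([x,y])$. This contradicts $(\dagger)$, so $|C : Z_\lambda| \le m$.
There are at most $|C'|$ weights, and $\bigcap_\lambda Z_\lambda = Z(C)$.
Thus $Z(C)$ has bounded index in $C$. It is therefore short, and has
bounded order by Step 2.

\emph{Step 4. If $F$ is the Fitting subgroup of $H$, then $F_1 = [F,H]$ has
bounded order.} Let $F_1 \ge F_2 \ge \cdots$ be the lower central series of
$F_1$. Then $F_{m+2} = 1$ by Lemma \ref{lem:variety}(3). Each $F_i$ is short,
being generated by the commutators of weight $i$ in the elements $d^xd$
with $d \in D$ and $x \in F$. If $|F_{i+1}|$ is bounded, then
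$C_{F_i}(F_{i+1})$ has bounded index in $F_i$ and satisfies the hypotheses
of Step 3, so $|F_i|$ is bounded. Now use downward induction on $i$.

\emph{Step 5.} By Steps 1 and 4, $C = C_H(F_1E(H))$ has bounded index in $H$.
We have $[F,C,C] = 1$, so $C'$ centralizes $F$ by the Three Subgroups Lemma.
Thus $C'$ centralizes the generalized Fitting subgroup $FE(H)$, and so
$C' \le F$. Then $[C',C,C] = 1$, so $C$ is nilpotent and $C \le F$. Hence the
center of $H/F_1$, which contains $F/F_1$, has bounded index. By Schur's
Theorem and Step 4, $|H'|$ is bounded. Finally, $|H : H'| \le 2$, since $D$
is a single conjugacy class.
\end{proof}

\section{Finite Bases}
\label{sec:bases}

Fix a finite Moufang loop $L$ and a subvariety $\WW$ of $\var(L)$. We apply
\S\ref{sec:chief} with $X_0 = X(L)$, and fix a bounded $k \ge 2$ which is
large enough for both Propositions \ref{prop:nonabelian} and
\ref{prop:abelian}. None of the bounds will depend on $\WW$.

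\begin{lemma}
\label{lem:local}
Let $Q$ be a Moufang loop.
\begin{itemize}
\item[1.] If $Q \in \var(L)$, then $X(Q) \in \XX$.
\item[2.] If $Q \in \var(L)^{(k+1)}$, then $X(Q)$ is $k$-locally in $\XX$.
\end{itemize}
\end{lemma}

\begin{proof}
In $X_0^I$, the tuples of mutually parallel lines generate a group with
triality whose loop is $L^I$. So (1) follows from Lemma \ref{lem:corr}. For
(2), let $Y \le X(Q)$ be generated by $k$ lines, and let $d$ be any line.
These $k+1$ lines lie in $D_A$ for some $(k+1)$-generated subloop $A$. Then
$Y$ acts on the orbit $d^Y \subseteq D_A$ through a subgroup of $X(A)$, which
is in $\XX$ by (1). Since $Y$ acts faithfully on $D$, it is a subdirect
product of groups in $\XX$.
\end{proof}

\begin{lemma}
\label{lem:monolith}
Let $Q \notin \WW$ be a finitely generated Moufang loop, all of whose proper
quotients are in $\WW$. Suppose that $X = X(Q)$ is $k$-locally in $\XX$.
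Then $Q$ is finite. Furthermore, either $|Q| \le m$, or $X$ has normal
subgroups $K \le K^* \le G$ such that:
\begin{itemize}
\item[1.] $K$ is abelian, and is the least nontrivial normal subgroup of $X$
contained in $G$.
\item[2.] $X/K^* \in \XX$ and $[K^*,X] = K$.
\item[3.] $|X : C_X(K)|$ and $|K|$ are bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the intersection of the nontrivial normal subloops of $Q$. Then
$Q/M \in \WW$, so $M$ is nontrivial and $Q/M$ is finite. Let $K^*$ be the
kernel of $X \to X(Q/M)$, and let $K = [K^*,X]$, so that (2) holds. Since
$Z(X) = 1$, Lemma \ref{lem:normal}(2) shows that $K$ is the least nontrivial
normal subgroup of $X$ in $G$.

If $K$ is nonabelian, then $C_X(K)\cap G = 1$, so distinct parallel lines
remain distinct in $X/C_X(K)$. Proposition \ref{prop:nonabelian}, applied to
this quotient, gives $|Q| \le m$.

Suppose that $K$ is abelian. The group $X/K$ is generated by a conjugacy
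class of $3|Q/M|$ involutions, so it is finite by Dietzmann's Lemma. Also,
$X$ is generated by $S$ and the generators of $Q$. Hence $K$ is finitely
generated. Being an abelian minimal normal subgroup, $K$ is then finite,
and so is $Q$. The image of $K^*$ in $X/C_X(K)$ is central, so Proposition
\ref{prop:abelian} bounds $|X : C_X(K)|$. Finally, $K$ is generated by the
conjugates of $\sigma f$, for any $f\ne\sigma$ in $M$. These are boundedly
many and have order dividing $m$.
\end{proof}

The next lemma is a form of the commutator expansion used for groups in
\cite{OP, KN}; see \cite{Ne}, Chapter 3. A \emph{bracket} of normal subgroups
$T_1,\ldots,T_s$ is an iterated commutator subgroup, in any order and with
any association, in which each $T_j$ occurs exactly once.

\begin{lemma}
\label{lem:bracket}
Take $s$ disjoint subsets of a basis of a free group. Let $\delta_j$ be the
endomorphism which sends the $j$th subset to $1$ and fixes the rest of the
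basis, and let $T_j = \ker\delta_j$. Then $T_1\cap\cdots\cap T_s$ is the
product of the brackets of $T_1,\ldots,T_s$.
\end{lemma}

\begin{proof}
We induct on $s$. For a bracket $B$ of some of $T_1,\ldots,T_{s-1}$, let
$B^+$ be the product of the brackets obtained from $B$ by replacing one $T_j$
by $[T_j,T_s]$. Then $w \equiv w\delta_s$ modulo $B^+$ for all $w\in B$. For
$B = T_j$ this holds because $x^g \equiv x^{g\delta_s}$ modulo $[T_j,T_s]$ for
$x$ in the $j$th subset. It passes from $B_1$ and $B_2$ to $B = [B_1,B_2]$
because $B^+ = [B_1^+,B_2][B_1,B_2^+]$. Now, if $w$ lies in every $T_j$, then
$w$ is in the product of the brackets $B$ of $T_1,\ldots,T_{s-1}$, and
$w\delta_s = 1$. So $w$ is in the product of the $B^+$. The reverse inclusion
is clear.
\end{proof}

\begin{lemma}
\label{lem:critical}
Let $Q \notin \WW$ be a finite Moufang loop, all of whose proper subloops and
proper quotients are in $\WW$. If $X = X(Q)$ is $k$-locally in $\XX$, then
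$Q$ has a bounded number of generators.
\end{lemma}

\begin{proof}
We may assume that $K$ and $K^*$ are as in Lemma \ref{lem:monolith}. Choose
maximal subloops $A_1,\ldots,A_t$, with $t$ as small as possible, so that the
groups $C_i = C_{A_i}$ intersect in $\Psi$. Write $Y_i = Y_{A_i}$.

Each $X/C_i$ has a minimal normal subgroup $E \le G/C_i$ of bounded order. If
$C_i = 1$, take $E = K$. Otherwise $X/C_i \in \XX$ by Lemmas
\ref{lem:maximal}(1) and \ref{lem:local}(1), and any $E$ will do. By Lemma
\ref{lem:maximal}(2), $|X/C_i| \le 6\,|E|\,|\Aut(E)|$. So it is enough to bound
$t$. For then $Q/\Phi(Q) = Q(X/\Psi)$ has bounded order, and any set of coset
representatives for $\Phi(Q)$ generates $Q$.

Let $R_i$ be minimal among the normal subgroups of $X$ which lie in
$G \cap \bigcap_{j\ne i} C_j$ but not in $C_i$. Then $R_i/(R_i\cap\Psi)$ is a
chief factor of $X$, and $R_i = [R_i,X]$ by Lemma \ref{lem:normal}(3)(4). If
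this chief factor is abelian, then $R_i$ is nilpotent by Theorem
\ref{thm:Gaschutz}. If not, then $R_i$ is perfect, by minimality.

For $i \ne j$ we have $[R_i,R_j] \le \Psi$. If $R_j$ is perfect, the Three
Subgroups Lemma then gives $[R_i,R_j] \le [\Psi,X]$. Thus, by Theorem
\ref{thm:Gaschutz}, the perfect $R_i$ commute pairwise modulo a nilpotent
normal subgroup. We shall use the following remark twice. In a group of
order $b$, a family of nontrivial perfect subgroups which commute pairwise
modulo a nilpotent normal subgroup has at most $b$ members. Indeed, modulo
that subgroup, no member lies in the product of the others.

Suppose that $t$ is larger than a suitable bounded number. By the remark, at
most $|X : C_X(K)|$ of the perfect $R_i$ fail to centralize $K$. So, with
$s = 2m+3$, we may renumber so that $R_1,\ldots,R_s$ are either all nilpotent,
or are all perfect and centralize $K$.

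\emph{Claim.} Every bracket of $R_1,\ldots,R_s$ is trivial.

In the nilpotent case, the $R_j$ lie in the Fitting subgroup of $X$. This has
class at most $m$ modulo $K^*$ and centralizes $K$. Since $[K^*,X] = K$, its
class is at most $m+2 < s$.

In the perfect case, choose $F \le X_0^I$ mapping onto $X/K^*$ as in Lemma
\ref{lem:variety}(1). Let $\tilde R_j$ be the last term of the derived series
of the preimage of $R_jK^*/K^*$ in $F$. Then $\tilde R_j$ is perfect and maps
onto $R_jK^*/K^*$, and the $\tilde R_j$ commute pairwise modulo a nilpotent
normal subgroup of $F$. By the remark, at most $m$ of them project
nontrivially to any one coordinate. Hence every bracket of more than $m$ of
the $R_j$ lies in $K^*$. Also $[K^*,R_j,R_j] = 1$, so each $R_j$ centralizes
$K^*$. Now, in a bracket $[B_1,B_2]$ of $R_1,\ldots,R_s$, one of $B_1,B_2$ lies
in $K^*$ and the other centralizes $K^*$. This proves the Claim.

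Let $Y = Y_1\cap\cdots\cap Y_s$. Since $X = Y_jR_j$, and $R_j \le Y_i$ for
$i\ne j$, we have $X = YR_1\cdots R_s$. Let $w(x_1,\ldots,x_l) = 1$ be an
identity of $\WW$, written in terms of product and inverse, and let
$d_1,\ldots,d_l \in Q$. Since $Q = \sigma^G$, we can write
\[
d_i = \sigma^{y_i r_{i1}\cdots r_{is}}, \qquad y_i \in Y\cap G, \quad
r_{ij} \in R_j .
\]
By Definition \ref{def:triality} and Lemma \ref{lem:corr}(1),
$\sigma\, w(d_1,\ldots,d_l)$ is the value of a group word $W$ in $\sigma$,
$\tau$, the $y_i$, and the $r_{ij}$. Regard these letters as a free basis,
and let $\delta_j$ delete $r_{1j},\ldots,r_{lj}$.

If $\delta$ is a composite of some of these maps, including $\delta_j$, then
$W\delta$ has value $1$. This is because the deletion replaces each $d_i$ by
an element of $Q\cap Y_j = A_j$, and $A_j \in \WW$. Set $W_0 = W$ and
$W_j = W_{j-1}(W_{j-1}\delta_j)\iv$. Then $W_s$ is $W$ times a product of
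words $(W\delta)^{\pm 1}$, so it has the same value as $W$. On the other hand,
the $\delta_j$ are commuting idempotents, so $W_s\delta_j = 1$ for every $j$.
By Lemma \ref{lem:bracket} and the Claim, $W_s$ has value $1$. Hence
$w(d_1,\ldots,d_l) = \sigma$.

Thus $Q$ satisfies every identity of $\WW$. This contradiction shows that $t$
is bounded.
\end{proof}

\begin{theorem}
\label{thm:main}
For every finite Moufang loop $L$ there is an $n$ such that
$\WW^{(n)} = \WW$ for every subvariety $\WW$ of $\var(L)$. In particular,
every finite Moufang loop is finitely based.
\end{theorem}

\begin{proof}
Let $n \ge k+1$ be at least the bound in Lemma \ref{lem:critical}. Since
$n \ge 3$, every $Q\in \WW^{(n)}$ is Moufang, and $X(Q)$ is $k$-locally in
$\XX$ by Lemma \ref{lem:local}(2).

Suppose that some $Q \in \WW^{(n)}$ is not in $\WW$. We may take $Q$ to be
finitely generated. The least normal subloop $M$ with $Q/M \in \WW$ has finite
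index. Finite loops are finitely presented, so $M$ is finitely generated as a
normal subloop. By Zorn's Lemma, there is a normal subloop $N$ which is
maximal among those not containing $M$. Then $Q/N$ is not in $\WW$, but its
proper quotients are, so it is finite by Lemma \ref{lem:monolith}.

We may therefore choose a finite $Q\in \WW^{(n)}\setminus\WW$ of least order.
By Lemma \ref{lem:critical}, $Q$ has $n$ generators. But then $Q \in \WW$, a
contradiction. The last statement follows from Lemma \ref{lem:Birkhoff}.
\end{proof}

A finite loop is \emph{critical} iff it is not in the variety generated by
its proper subloops and proper quotients.

\begin{corollary}
If $L$ is a finite Moufang loop, then $\var(L)$ has finitely many
subvarieties, each of them finitely based, and it contains finitely many
critical loops up to isomorphism.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, each subvariety is finitely based and is determined
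by its $n$-generated members, and each critical loop in $\var(L)$ has $n$
generators. Up to isomorphism, $\var(L)$ contains only finitely many
$n$-generated loops.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The number $n$ in Theorem \ref{thm:main} depends only on $|L|$, but we have
made no attempt to keep it small. Unlike the theorem for groups, our result
depends on the classification of finite simple groups. The proof of Theorem
\ref{thm:main} needs only Theorem \ref{thm:Gaschutz} and the easy inclusion
$Q_\Psi \le \Phi(Q)$ from \S\ref{sec:Frattini}, so the classification enters
it only through the $S$-invariant Sylow subgroup in Lemma \ref{lem:blocks}.
It would be interesting to avoid this.

The results of \S\ref{sec:chief} do not use triality. They apply to any group
generated by a conjugacy class of involutions, and so they may be of use for
finite Bol loops, whose nets have reflections in one parallel class.

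\begin{thebibliography}{99}

\bibitem{Ba} K.~A.~Baker, Finite equational bases for finite algebras in a
congruence-distributive equational class, \textit{Advances in Math.}
\textbf{24} (1977), 207--243.

\bibitem{Bir} G.~Birkhoff, On the structure of abstract algebras,
\textit{Proc. Cambridge Philos. Soc.} \textbf{31} (1935), 433--454.

\bibitem{BHR} J.~N.~Bray, D.~F.~Holt, and C.~M.~Roney-Dougal, \textit{The
Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge
University Press, 2013.

\bibitem{Br} R.~H.~Bruck, \textit{A Survey of Binary Systems}, Springer, 1958.

\bibitem{Bry} R.~M.~Bryant, The laws of finite pointed groups, \textit{Bull.
London Math. Soc.} \textbf{14} (1982), 119--123.

\bibitem{Do} S.~Doro, Simple Moufang loops, \textit{Math. Proc. Cambridge
Philos. Soc.} \textbf{83} (1978), 377--392.

\bibitem{Dr} V.~Drensky, Finite basis problem for varieties of algebraic
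systems, arXiv:2602.18805.

\bibitem{Ev} T.~Evans, Identities and relations in commutative Moufang loops,
\textit{J. Algebra} \textbf{31} (1974), 508--513.

\bibitem{Ga} W.~Gasch\"utz, \"Uber die $\Phi$-Untergruppe endlicher Gruppen,
\textit{Math. Z.} \textbf{58} (1953), 160--170.

\bibitem{Gl} G.~Glauberman, On loops of odd order II, \textit{J. Algebra}
\textbf{8} (1968), 393--414.

\bibitem{GW} G.~Glauberman and C.~R.~B.~Wright, Nilpotence of finite Moufang
$2$-loops, \textit{J. Algebra} \textbf{8} (1968), 415--417.

\bibitem{GZA} A.~N.~Grishkov and A.~V.~Zavarnitsine, Groups with triality,
\textit{J. Algebra Appl.} \textbf{5} (2006), 441--463.

\bibitem{GZB} A.~N.~Grishkov and A.~V.~Zavarnitsine, Sylow's theorem for
Moufang loops, \textit{J. Algebra} \textbf{321} (2009), 1813--1825;
arXiv:0709.2696.

\bibitem{Ha} J.~I.~Hall, Moufang loops and groups with triality are
essentially the same thing, \textit{Mem. Amer. Math. Soc.} \textbf{260} (2019),
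no.~1252.

\bibitem{HN} J.~I.~Hall and G.~P.~Nagy, On Moufang $3$-nets and groups with
triality, \textit{Acta Sci. Math. (Szeged)} \textbf{67} (2001), 675--685.

\bibitem{KK} M.~K.~Kinyon and K.~Kunen, The structure of extra loops,
\textit{Quasigroups and Related Systems} \textbf{12} (2004), 39--60.

\bibitem{Kl} P.~B.~Kleidman, The maximal subgroups of the finite
$8$-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism
groups, \textit{J. Algebra} \textbf{110} (1987), 173--242.

\bibitem{KN} L.~G.~Kov\'acs and M.~F.~Newman, Cross varieties of groups,
\textit{Proc. Roy. Soc. London Ser. A} \textbf{292} (1966), 530--536.

\bibitem{Li} M.~W.~Liebeck, The classification of finite simple Moufang loops,
\textit{Math. Proc. Cambridge Philos. Soc.} \textbf{102} (1987), 33--47.

\bibitem{List} List of problems in loop theory and quasigroup theory,
\textit{Wikipedia}; the problem ``Frattini subloop for Moufang loops'',
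proposed by A.~Grishkov.

\bibitem{Lv} I.~V.~L'vov, Varieties generated by finite alternative rings,
\textit{Algebra and Logic} \textbf{17} (1978), 195--198.

\bibitem{Ne} H.~Neumann, \textit{Varieties of Groups}, Springer, 1967.

\bibitem{OP} S.~Oates and M.~B.~Powell, Identical relations in finite groups,
\textit{J. Algebra} \textbf{1} (1964), 11--39.

\bibitem{Sa} N.~I.~Sandu, On Frattini subloops and normalizers of commutative
Moufang loops, arXiv:0804.3964.

\bibitem{VLA} M.~R.~Vaughan-Lee, Laws in finite loops, \textit{Algebra
Universalis} \textbf{9} (1979), 269--280.

\bibitem{VLB} M.~R.~Vaughan-Lee, Nilpotence in permutable varieties, in
\textit{Universal Algebra and Lattice Theory}, Lecture Notes in Math.
\textbf{1004}, Springer, 1983, 293--308.

\end{thebibliography}

\end{document}
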